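\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{\bf\Large A short proof of the Liu--Mubayi shadow theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Mubayi sharpened Katona's shadow intersection theorem by asserting that, above an explicit size, initial segments of a star have the smallest shadows among intersecting families of $k$-subsets of $[n]$, for all $n>2k$. We give a short proof that uses only shifting and the Kruskal--Katona theorem. It also shows that the statement needs a correction: when $n=2k+1$ and $k\ge4$, there are at most three sizes for which the smallest first shadow is exactly one less than asserted. The statement holds in every other case.

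We also give a short proof of their theorem on families with matching number at most $s$, and determine the best constant in its size threshold.
\end{abstract}

\section{Introduction}
For a family $\cH$ of $k$-sets and $0\le\ell\le k$, let $\partial_\ell\cH$ consist of the $(k-\ell)$-sets that lie in some member of $\cH$, and put $\partial\cH=\partial_1\cH$. A set $A$ precedes $B$ in the colex order, written $A\prec B$, if $\max(A\triangle B)\in B$. The first $m$ members of $\cH$ in this order form the initial segment $L_m\cH$. We use the following theorem, whose second part is due to Lov\'asz.

\begin{thm}[Kruskal--Katona \cite{KA68,KR63}, Lov\'asz \cite{LO79}]\label{KK}
If $\cH\subset\binom{[n]}{k}$ has $m$ members and $0\le \ell\le k$, then $|\partial_\ell\cH|\ge|\partial_\ell L_m\binom{[n]}{k}|$. If $m=\binom{x}{k}$ for a real $x\ge k$, then $|\partial_\ell\cH|\ge\binom{x}{k-\ell}$.
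\end{thm}

\subsection{Katona's shadow intersection theorem}
Katona \cite{KA64} proved that $|\partial\cH|\ge|\cH|$ when $\cH$ is intersecting. Better bounds for large families were given by Liu and Mubayi \cite{LM} and by Frankl and Katona \cite{FK21}. Let $EKR(n,k)$ be the star of all $k$-subsets of $[n]$ containing $1$, and let
\[
m(n,k)=\begin{cases}
3n-8 & \text{if } k=3,\\
\binom{n-1}{k-1}-\binom{n-k}{k-1}+\binom{n-k-2}{k-3}+2 & \text{if } k\ge4.
\end{cases}
\]
The main theorem of Liu and Mubayi \cite[Theorem 1.3]{LM} is Theorem \ref{main} below with the exceptions omitted. (All our references are to the arXiv version.) The exceptions are necessary. Call $(n,k,m)$ \emph{exceptional} if
\[
k\ge4,\qquad n=2k+1,\qquad \binom{2k}{k-1}-m\in\{k-1,k,k+1\}.
\]

\begin{thm}\label{main}
Let $n>2k\ge6$ and $1\le\ell<k$, and let $\cH\subset\binom{[n]}{k}$ be an intersecting family with $m>m(n,k)$ members.
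\begin{itemize}
\item[(a)] We have $|\partial_\ell\cH|\ge|\partial_\ell L_mEKR(n,k)|$, unless $\ell=1$ and $(n,k,m)$ is exceptional. In that case the least possible value of $|\partial\cH|$ is $|\partial L_mEKR(n,k)|-1$.
\item[(b)] If $m=\binom{x-1}{k-1}$ for a real $x\ge k$, then $|\partial_\ell\cH|\ge\binom{x}{k-\ell}$, unless $(n,k,m,\ell)=(9,4,53,1)$.
\end{itemize}
\end{thm}

\noindent{\bf Remarks.}
\begin{itemize}
\item Both inequalities fail for the Hilton--Milner family with $n=9$ and $k=4$. It consists of $\{2,3,4,5\}$ and the $52$ quadruples that contain $1$ and meet $\{2,3,4,5\}$, so $m=53>51=m(9,4)$. Its shadow misses the four triples in $\{6,7,8,9\}$, and so has at most $80$ members. On the other hand, $|\partial L_{53}EKR(9,4)|=53+28=81$. Also, $\binom{x-1}{3}=53$ gives $x-1>7.87$, and hence $\binom x3=53+\binom{x-1}{2}>80$. The error in \cite{LM} lies in the case $s=1$ of Lemma 2.10, which would give those $52$ quadruples a shadow of size $84$.

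\item The argument in \cite{LM} uses the classification theorem of Han and Kohayakawa \cite{HK17}, two extensions of the cascade representation, and an inductive Kruskal--Katona theorem for each extension. We need none of these. A reflection shows that, after shifting, at most one member of $\cH$ avoids $1$. We then trade this member for a member of the star by one explicit exchange, and apply Theorem \ref{KK} to the link of $1$. The reflection is due to Hurlbert and Kamat \cite{HuK18} and Frankl \cite{FR19}. The new step is the exchange, Lemma \ref{exchange}.
\end{itemize}

\subsection{Frankl's theorem}
Let $\nu(\cH)$ be the largest size of a matching in $\cH$. Frankl \cite{FR91,FR13} proved that $\nu(\cH)\le s$ implies $|\partial\cH|\ge|\cH|/s$. For large families, Liu and Mubayi showed that the shadow is minimized by an initial segment of
\[
EM(n,k,s)=\left\{A\in\binom{[n]}{k}: A\cap[s]\neq\emptyset\right\}.
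\]
Their proof uses several structure theorems, including those of Kostochka and Mubayi \cite{KM17}. Here too shifting and Theorem \ref{KK} suffice, and they give a better threshold.

\begin{thm}\label{matching}
Fix $k\ge3$, $s\ge1$ and $\epsilon>0$, and let $n$ be sufficiently large. If $\cH\subset\binom{[n]}{k}$ has $\nu(\cH)\le s$ and
\[
|\cH|=m\ge\left(\binom{2s+1}{2}+\epsilon\right)\binom{n}{k-2},
\]
then $|\partial\cH|\ge|\partial L_mEM(n,k,s)|$. If $m=\binom xk-\binom{x-s}{k}$ for a real $x\ge s+k$, then also $|\partial\cH|\ge\binom{x}{k-1}$.
\end{thm}

This contains \cite[Theorem 1.10]{LM}, which has the larger constant $k\binom{s+1}{2}$ when $k\ge4$ and $s\ge2$. Liu and Mubayi asked for the best constant, and showed that it is at least $\binom{2s+1}{2}$ \cite[Fact 1.11]{LM}. Thus Theorem \ref{matching} answers their question. It is not used in the proof of Theorem \ref{main}.

\section{Proofs}
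\subsection{Shifting}
Write $[a,b]=\{a,\dots,b\}$. For sets of equal size, write $A\le B$ if, for every $i$, the $i$-th smallest element of $A$ is at most that of $B$. A uniform family on an interval is \emph{shifted} if it is closed downwards under $\le$ among subsets of that interval.

\begin{fact}[see \cite{FR87}]\label{shift}
For every $\cH\subset\binom{[n]}{k}$ there is a shifted $\cH'\subset\binom{[n]}{k}$ of the same size with $\nu(\cH')\le\nu(\cH)$ and $|\partial_\ell\cH'|\le|\partial_\ell\cH|$ for all $\ell$. The shadow of a shifted family is shifted.
\end{fact}

The next lemma is the only structural information we need. It is a shifted case of the theorems of Hilton--Milner \cite{HM67} and Han--Kohayakawa \cite{HK17}. We prove it with the injection used for the Hilton--Milner theorem in \cite{FR19,HuK18}, which can keep track of two sets as easily as one.

\begin{lemma}\label{reflect}
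Let $n>2k\ge6$, and let $\cH\subset\binom{[n]}{k}$ be shifted and intersecting with $|\cH|>m(n,k)$. Then either every member of $\cH$ contains $1$, or $k\ge4$ and $[2,k+1]$ is the only member that does not.
\end{lemma}

\begin{proof}
For a $k$-set $A=\{a_1<\dots<a_k\}$, take the largest $j\ge0$ with $|A\cap[2j]|\ge j$, and put $\varphi(A)=A\triangle[2j]$. By maximality, $|A\cap[2j]|=j$ and $a_i>2i$ for $i>j$. So $\varphi(A)$ is a $k$-set with the same value of $j$, and $\varphi$ is an involution of $\binom{[n]}k$. The sets $A$ and $\varphi(A)$ are never both in $\cH$, since otherwise $\cH$ would contain the disjoint sets
\[
(A\cap[2j])\cup\{2i-1:j<i\le k\}\le A,\qquad
([2j]\setminus A)\cup\{2i:j<i\le k\}\le\varphi(A).
\]

Let $r=1$ if $k=3$ and $r=2$ if $k\ge4$, so that $k+r\le2k-2$. Suppose that at least $r$ members of $\cH$ avoid $1$. By shiftedness, $\cH$ contains $B_i=[2,k]\cup\{k+i\}$ for $1\le i\le r$.

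Let $A$ be any other member avoiding $1$. Then $j\ge2$, as $j\le1$ would give $\varphi(A)\le A$. In particular $1\in\varphi(A)$. We claim that $\varphi(A)$ meets each $B_i$. If not, then $B_i\cap[2j]\subset A$. Since $|A\cap[2j]|=j<2j-1$, this forces $2j>k$, and so $[2,k]\subset A$. But then $j\ge k-1$, so $B_i\subset[2j]$ and $A=B_i$, a contradiction.

Now delete $B_1,\dots,B_r$ from $\cH$, and replace every remaining member $A$ that avoids $1$ by $\varphi(A)$. We obtain $|\cH|-r$ distinct sets that contain $1$ and meet every $B_i$. Each of them meets $[2,k]$ or contains $[k+1,k+r]$, so
\[
|\cH|\le\binom{n-1}{k-1}-\binom{n-k}{k-1}+\binom{n-k-r}{k-1-r}+r=m(n,k),
\]
a contradiction. Hence fewer than $r$ members avoid $1$. If there is exactly one, it is $[2,k+1]$ by shiftedness.
\end{proof}

\subsection{Main Lemma}
The following lemma gains one set while making the shadow smaller.

\begin{lemma}\label{exchange}
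Let $n>2k\ge8$ and $m>m(n,k)$. Let $\cG\subset\binom{[2,n]}{k-1}$ be a shifted family of $m-1$ sets, all meeting $B=[2,k+1]$. Then some $\cG'\subset\binom{[2,n]}{k-1}$ has $m$ members and satisfies $\partial\cG'\subset\partial\cG$. The inclusion can be made proper unless $(n,k,m)$ is exceptional.
\end{lemma}

\begin{proof}
Let $\cM$ be the family of all $(k-1)$-subsets of $[2,n]$ that meet $B$, and let $N=\binom{n-k-2}{k-2}$. Pascal's identity gives $m(n,k)=|\cM|-N+2$, so
\begin{equation}\label{few}
|\cM\setminus\cG|<N.
\end{equation}

\emph{Case 1: $n\ge2k+2$.} Consider the $(k-2)$-set
\[
P=[k+4,2k]\cup\{2k+2\}.
\]
We first show that $P\in\partial\cG$. The interval $[k+4,n]$ has $N'=\binom{n-k-3}{k-2}\ge2$ subsets $S$ of size $k-2$, and all of them except $[k+4,2k+1]$ satisfy $P\le S$. If $P\notin\partial\cG$, then these $N'-1$ sets lie outside $\partial\cG$, so all the sets $S\cup\{b\}$ with $b\in B$ lie in $\cM\setminus\cG$. As $N/N'=1+\frac{k-2}{n-2k}\le\frac k2$, their number is $k(N'-1)\ge kN'/2\ge N$, contrary to \eqref{few}.

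Let $\cK$ consist of the $(k-1)$-subsets of $[k+2,2k+2]$ that contain at most one of $2k+1$ and $2k+2$. Then $|\cK|=2k-1$ and $\cK\cap\cG=\emptyset$. Every $S\in\partial\cK$ satisfies $S\le P$, so $\partial\cK\subset\partial\cG$. The set $P$ lies in two members of $\cK$, and in at most $k$ members of $\cG$ because $P\cap B=\emptyset$. So at least
\[
(m-1)+(2k-1)-(k+2)=m+k-4\ge m
\]
members of $\cG\cup\cK$ do not contain $P$. Any $m$ of them form a family $\cG'$ with $\partial\cG'\subset\partial\cG\setminus\{P\}$.

\emph{Case 2: $n=2k+1$.} Here $N=k-1$, and every $(k-2)$-subset of $[2,n]$ lies in at least $k$ members of $\cM$. So \eqref{few} gives $\partial\cG=\binom{[2,n]}{k-2}$. Put $d=\binom{2k}{k-1}-m$. Since $m-1\le|\cM|=\binom{2k}{k-1}-k$, we have $d\ge k-1$, and any $m$ members of $\binom{[2,n]}{k-1}$ will serve as $\cG'$. If $(n,k,m)$ is not exceptional, then $d\ge k+2$, so we can choose $\cG'$ to omit all $k+2$ supersets of a fixed $(k-2)$-set.
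\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $\cG\subset\binom{[2,n]}{k-1}$ let
\[
\sigma_\ell(\cG)=|\partial_{\ell-1}\cG|+|\partial_\ell\cG|.
\]
This is the size of the $\ell$-th shadow of the star $\{A\cup\{1\}:A\in\cG\}$: the first term counts the sets that avoid $1$, and the second counts those that contain $1$. Put $\lambda=\sigma_\ell\big(L_m\binom{[2,n]}{k-1}\big)=|\partial_\ell L_mEKR(n,k)|$, and write $m=\binom{x-1}{k-1}$ with $x\ge k$. Applying Theorem \ref{KK} to both terms gives
\begin{equation}\label{star}
\sigma_\ell(\cG)\ge\lambda\ge\binom{x-1}{k-\ell}+\binom{x-1}{k-\ell-1}=\binom{x}{k-\ell}\qquad\text{whenever }|\cG|=m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Fact \ref{shift} we may take $\cH$ to be shifted. Its link $\cG=\{A\setminus\{1\}:1\in A\in\cH\}$ is shifted on $[2,n]$, and $|\partial_\ell\cH|\ge\sigma_\ell(\cG)$. If $|\cG|=m$, then \eqref{star} gives the required bounds. Otherwise, by Lemma \ref{reflect}, $k\ge4$, $|\cG|=m-1$, and every member of $\cG$ meets $[2,k+1]$. Take $\cG'$ from Lemma \ref{exchange}. For $\ell\ge2$, the inclusion $\partial\cG'\subset\partial\cG$ gives $\sigma_\ell(\cG)\ge\sigma_\ell(\cG')\ge\lambda$. For $\ell=1$,
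\[
\sigma_1(\cG)=\sigma_1(\cG')-1+|\partial\cG\setminus\partial\cG'|.
\]
This is always at least $\lambda-1$, and it is at least $\lambda$ unless $(n,k,m)$ is exceptional. By \eqref{star}, the theorem is proved outside the exceptional case.

Finally, let $\ell=1$, $k\ge4$, $n=2k+1$ and $m=\binom{2k}{k-1}-d$ with $k-1\le d\le k+1$. As $d<k+2$, any $m$ members of $\binom{[2,n]}{k-1}$ cover all $(k-2)$-subsets of $[2,n]$, so $\lambda=m+\binom{2k}{k-2}$. The value $\lambda-1$ is attained by $\{B\}\cup\{A\cup\{1\}:A\in\cG\}$ for any $\cG$ of size $m-1$ with $\binom{B}{k-1}\subset\cG\subset\cM$, where $B$ and $\cM$ are as in Lemma \ref{exchange}. This completes (a).

For (b) we may assume $d\ge4$, since $d=3$ means $(n,k,m)=(9,4,53)$. Let $g(y)=\binom{y}{k-2}$ and $h(y)=\binom{y}{k-1}=\frac{y-k+2}{k-1}g(y)$. For $k-1\le y\le 2k$ we have $g'/g\ge\frac{k-2}{2k}\ge\frac14$, and hence $h'\le\frac{k+6}{k-1}g'\le4g'$. Integrating from $x-1$ to $2k$ gives $g(2k)-g(x-1)\ge d/4\ge1$. Therefore $\binom{x}{k-1}=m+g(x-1)\le\lambda-1\le|\partial\cH|$.
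\end{proof}

\subsection{Proof of Theorem \ref{matching}}
For a shifted $\cH\subset\binom{[n]}{k}$ and $i\ge1$, put
\[
\cH_i=\{A\setminus\{i\}:A\in\cH,\ \min A=i\},\qquad d_i=|\cH_i|,\qquad d_0=|\partial\cH|.
\]
The members of $\cH$ with minimum $i$ have a shadow of size $d_i+|\partial\cH_i|$. This shadow lies in $\partial\cH$, and for $i\ge2$ it lies in $\cH_{i-1}$ by shiftedness. Hence
\begin{equation}\label{layers}
d_{i-1}\ge d_i+|\partial\cH_i|\qquad(i\ge1).
\end{equation}
This observation goes back to Frankl's proof \cite{FR84} of Theorem \ref{KK}. The next lemma is a special case of \cite[Lemmas 2.5 and 2.8]{LM}. We prove it without cascades by comparing layers with those of an initial segment, as is done for squarefree ideals in \cite{AHH98}.

\begin{lemma}\label{cover}
If $\cH\subset EM(n,k,s)$ is shifted and has $m$ members, then $|\partial\cH|\ge|\partial L_mEM(n,k,s)|$. If $m=\binom xk-\binom{x-s}{k}$ with $x\ge s+k$, then $|\partial\cH|\ge\binom{x}{k-1}$.
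\end{lemma}

\begin{proof}
Let $\cD=L_{d_0}\binom{[n]}{k-1}$ and $\cD_i=\{S\in\cD:\min S>i\}$. We claim that $d_i\le|\cD_i|$ for all $i$. Otherwise take the least $i$ with $d_i>|\cD_i|$, so $i\ge1$. Let $\cE=L_{d_i}\binom{[i+1,n]}{k-1}$ and pick $T\in\cE\setminus\cD$. If $S\in\cD$ has minimum $i$, then $S\prec T$, and replacing $i$ in $S$ by $\min(T\setminus S)$ gives a set that equals or precedes $T$. This set is in $\cE$, so $S\setminus\{i\}\in\partial\cE$. By Theorem \ref{KK} and \eqref{layers},
\[
|\cD_{i-1}|\le|\cD_i|+|\partial\cE|<d_i+|\partial\cH_i|\le d_{i-1},
\]
contrary to the choice of $i$.

The sets $A\in EM(n,k,s)$ with $A\setminus\{\min A\}\in\cD$ form an initial segment of $EM(n,k,s)$ of size $\sum_{i=1}^s|\cD_i|\ge\sum_{i=1}^s d_i=m$. Its shadow lies in $\cD$, because $A\setminus\{\min A\}$ is the last $(k-1)$-subset of $A$. This proves the first statement.

If $d_i\ge\binom{x-i}{k-1}$ for some $i\in[s]$, then Theorem \ref{KK} and \eqref{layers} give $d_{i-1}\ge\binom{x-i+1}{k-1}$, and by repetition $d_0\ge\binom{x}{k-1}$. Such an $i$ exists, since $\sum_{i=1}^s d_i=m=\sum_{i=1}^s\binom{x-i}{k-1}$.
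\end{proof}

\begin{proof}[Proof of Theorem \ref{matching}]
Erd\H os \cite{ER65} showed that $\nu(\cH)\le s$ implies $m\le|EM(n,k,s)|$ for large $n$, so the initial segment is defined. By Fact \ref{shift} and Lemma \ref{cover}, we may assume that $\cH$ is shifted and has a member avoiding $[s]$. Then $[s+1,s+k]\in\cH$. Write $m=\binom xk-\binom{x-s}{k}$ with $x\ge s+k$. Both bounds in the theorem are at most $\binom{\lceil x\rceil}{k-1}=(1+o(1))m/s$. So it is enough to prove that
\begin{equation}\label{goal}
d_0\ge(1+\delta)\,m/s\qquad\text{for some }\delta=\delta(k,s,\epsilon)>0.
\end{equation}

Let $K=k(s+1)$, and call a member $\{a_1<\dots<a_k\}$ of $\cH$ \emph{long} if $a_3>K$. All but $O(n^{k-3})=o(m)$ members are long. We use the nested pairs familiar from the shifting proof of the Erd\H os--Gallai theorem. Suppose that for every $i\in[s+1]$ some long member has $a_1\ge i$ and $a_2\ge2s+3-i$. Split $[2s+3,K]$ into $(k-2)$-sets $T_1,\dots,T_{s+1}$. By shiftedness, $\cH$ contains the $s+1$ disjoint sets $\{i,2s+3-i\}\cup T_i$, which is impossible.

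So for some $i=s+1-q$ with $0\le q\le s$, every long member with $a_1\ge i$ has $a_1,a_2\in[i,2s+2-i]$. This interval has $2q+1$ elements, and hence
\begin{equation}\label{count}
m\le d_1+\dots+d_{s-q}+q(2q+1)\binom{n}{k-2}+o(m).
\end{equation}
By \eqref{layers}, each $d_j$ is at most $d_0$.

Suppose that $q\ge1$, and put $\eta=\epsilon/(s(2s+1)+\epsilon)$. The hypothesis on $m$ gives
\[
q(2q+1)\binom{n}{k-2}\le q(1-\eta)\frac ms\le(q-\eta)\frac ms.
\]
So \eqref{count} yields $(s-q)d_0\ge(s-q+\eta-o(1))m/s$. This forces $q<s$ and proves \eqref{goal}.

Suppose that $q=0$. Every member of $\cH$ with $a_1=s$ has $a_2\le K$. Otherwise, split $[s+k+1,K]$ into $(k-1)$-sets $U_1,\dots,U_s$; the sets $\{j\}\cup U_j$ and $[s+1,s+k]$ would be $s+1$ disjoint members of $\cH$. Thus each member of $\cH_s$ arises by adding an element of $[K]$ to a member of $\partial\cH_s$, and so $|\partial\cH_s|\ge d_s/K$. By \eqref{layers}, $d_0\ge(1+1/K)d_s$. Now \eqref{count} gives $m\le\big(s-\frac1{K+1}\big)d_0+o(m)$, which again proves \eqref{goal}.
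\end{proof}

\section{Concluding Remarks}
Liu and Mubayi also bound the shadows of large $t$-intersecting families \cite[Theorem 1.6]{LM}. Their size condition is the one under which the theorem of Ahlswede and Khachatrian \cite{AK96} guarantees that all members share $t$ elements. Once that theorem has been applied, cascades are again unnecessary. If $\cG$ is obtained by deleting the $t$ common elements from every member of $\cH$, then
\[
|\partial_\ell\cH|=\sum_{j=0}^{\min\{\ell,\,k-t\}}\binom{t}{\ell-j}|\partial_j\cG|.
\]
Both of their inequalities follow by applying Theorem \ref{KK} to each term, as in \eqref{star}. For $t\ge2$ we have not removed the appeal to \cite{AK96}.

For fixed $k$, Theorem \ref{matching} with $s=1$ gives the asymptotically correct size threshold for the first shadow of an intersecting family. We do not know the exact threshold for $k\ge4$ and general $n\ge2k+2$.

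\begin{thebibliography}{99}\small
\bibitem{AK96} R. Ahlswede and L. H. Khachatrian. The complete nontrivial-intersection theorem for systems of finite sets. \emph{J. Combin. Theory Ser. A}, 76:121--138, 1996.
\bibitem{AHH98} A. Aramova, J. Herzog, and T. Hibi. Squarefree lexsegment ideals. \emph{Math. Z.}, 228:353--378, 1998.
\bibitem{ER65} P. Erd\H os. A problem on independent $r$-tuples. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 8:93--95, 1965.
\bibitem{FR84} P. Frankl. A new short proof for the Kruskal--Katona theorem. \emph{Discrete Math.}, 48:327--329, 1984.
\bibitem{FR87} P. Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}, pages 81--110. Cambridge Univ. Press, 1987.
\bibitem{FR91} P. Frankl. Shadows and shifting. \emph{Graphs Combin.}, 7:23--29, 1991.
\bibitem{FR13} P. Frankl. Improved bounds for Erd\H os' matching conjecture. \emph{J. Combin. Theory Ser. A}, 120:1068--1072, 2013.
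\bibitem{FR19} P. Frankl. A simple proof of the Hilton--Milner theorem. \emph{Mosc. J. Comb. Number Theory}, 8:97--101, 2019.
\bibitem{FK21} P. Frankl and G. O. H. Katona. On strengthenings of the intersecting shadow theorem. arXiv:2101.03015, 2021.
\bibitem{HK17} J. Han and Y. Kohayakawa. The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family. \emph{Proc. Amer. Math. Soc.}, 145:73--87, 2017.
\bibitem{HM67} A. J. W. Hilton and E. C. Milner. Some intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 18:369--384, 1967.
\bibitem{HuK18} G. Hurlbert and V. Kamat. New injective proofs of the Erd\H os--Ko--Rado and Hilton--Milner theorems. \emph{Discrete Math.}, 341:1749--1754, 2018.
\bibitem{KA64} G. O. H. Katona. Intersection theorems for systems of finite sets. \emph{Acta Math. Acad. Sci. Hungar.}, 15:329--337, 1964.
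\bibitem{KA68} G. O. H. Katona. A theorem of finite sets. In \emph{Theory of Graphs (Tihany, 1966)}, pages 187--207. Academic Press, 1968.
\bibitem{KM17} A. Kostochka and D. Mubayi. The structure of large intersecting families. \emph{Proc. Amer. Math. Soc.}, 145:2311--2321, 2017.
\bibitem{KR63} J. B. Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, pages 251--278. Univ. of California Press, 1963.
\bibitem{LM} X. Liu and D. Mubayi. Tight bounds for Katona's shadow intersection theorem. arXiv:2005.06999, 2020.
\bibitem{LO79} L. Lov\'asz. \emph{Combinatorial Problems and Exercises}, Exercise 13.31. North-Holland, 1979.
\end{thebibliography}
\end{document}
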